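\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}

\title{A Short Proof for the Asymmetric R\'enyi Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
R\'enyi asked how many random subset queries it takes to learn a hidden labeling of $n$ objects. Suppose that each label enters a query with probability $p=1-q>1/2$ and that inconclusive choices are redrawn. Drmota, Magner and Szpankowski showed, by a long analytic argument with a numerical component, that the answer is
$H_n=\log_{1/p}n+\frac12\log_{p/q}\log n+o(\log\log n)$ with high probability.
We give an elementary proof of less than two pages. It yields the sharper estimate
\[
H_n=\log_{1/p}n+\tfrac12\log_{p/q}\log n-\tfrac12\log_{p/q}\log\log n+O(1).
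\]
The upper bound is a union bound over tuples of labels, and the lower bound comes from a family of independent trials. The same two inequalities give the Pittel--Rubin estimate for $p=1/2$, again with bounded error. In the language of data structures, $H_n$ is the height of a random PATRICIA trie. We also include short proofs of the companion results on the fillup level and the typical depth.
\end{abstract}

\section{Introduction}

The following identification problem goes back to R\'enyi \cite{renyi}. A set of $n$ objects carries $n$ distinct labels, assigned by an unknown bijection. We may name a set of labels, and we are then told which objects carry them. If the sets are chosen at random, how long does it take to learn the bijection?

At any moment the labels are partitioned into classes, two labels being in the same class if no query has separated them. A label is identified once its class is a singleton. In the model of \cite{dms}, a query includes each label independently with probability $p$, where $1/2\le p<1$ is fixed and $q=1-p$. If a class with at least two labels is not split, the choices for that class are repeated until it is. The successive classes form a binary tree with $n$ leaves, and the depth of a leaf is the number of queries that identify its label. We write $H_n$ for the largest depth of a leaf, $F_n+1$ for the smallest, and $D_n$ for the depth of a uniformly chosen leaf.

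For $p=1/2$, Pittel and Rubin \cite{pr} proved that, with high probability (whp),
\begin{equation}\label{old-sym}
H_n=\log_2n+\sqrt{2\log_2n}+o(\sqrt{\log n}).
\end{equation}
For $p>1/2$, Drmota, Magner and Szpankowski \cite{dms} found a second term of a different order:
\begin{equation}\label{old-asym}
H_n=\log_{1/p}n+\tfrac12\log_{p/q}\log n+o(\log\log n).
\end{equation}
These two estimates make up Theorem~1 of \cite{dms}. Our purpose is to give a direct proof of both, which also determines $H_n$ to within an additive constant.

It is convenient to work with strings. Let $X_1,X_2,\dots$ be independent infinite binary strings whose bits are independent and equal to $1$ with probability $p$. Almost surely the strings are distinct. The \emph{PATRICIA trie} of a finite set of strings is a leaf if there is only one string. Otherwise we split the set according to the first position at which its strings do not all agree, and attach the tries of the two parts to a root. The following correspondence is from \cite{pr,dms}.

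\begin{lemma}[Queries and strings]\label{lem-equiv}
The tree of classes has the same law as the PATRICIA trie of $X_1,\dots,X_n$.
\end{lemma}

\begin{proof}
Whenever a choice must be made for the $j$th label, use the first unread bit of $X_j$. This gives the choices the correct law. By induction, the strings of a class have all been read up to the same position and agree up to there. The repeated choices for a class therefore stop at the first position where its strings disagree, and the class is split according to that position.
\end{proof}

We recall the most relevant earlier work. Pittel \cite{pittel85} found the leading terms of the height and fillup level of PATRICIA tries. Devroye \cite{dev92} gave probabilistic proofs of the two-term expansions for $p=1/2$, and later proved general concentration inequalities \cite{dev02,dev05}. Also for $p=1/2$, Knessl and Szpankowski \cite{ks} derived concentration of $H_n$ on one or two values, using in part formal methods such as asymptotic matching. Heights under arbitrary non-atomic distributions are studied in \cite{amn}.

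The only proof of \eqref{old-asym} that we know is that of \cite{dms}, which builds on \cite{mks,ms}. It estimates the mean and variance of the number of leaves at a given level by Mellin transforms and analytic depoissonization. In its lower bound the apparent main term cancels. Positivity of the next coefficient is then checked asymptotically for $p$ near $1/2$ and $1$, and numerically in between.

Our method is in the probabilistic tradition of \cite{pittel85,pr,dev92}, and its tools are standard. Bounding a height by counting tuples with a long common prefix is a classical device, as is taking a Poisson number of strings. The cost $p^{s^2/2}$, roughly, of a path that loses one string at each of $s$ successive levels underlies \eqref{old-sym} when $p=1/2$, and it appears for general $p$ in \cite{mks,dms}. Our contribution is to show that in the biased case a union bound retaining this cost is already sharp, and to match it by an explicit construction below the words with a prescribed number of zeros. No count of leaves by level is needed, and none of the results just cited is used.

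Section~\ref{sec-main} fixes notation and states the results on $H_n$, $F_n$ and $D_n$. The proofs for $H_n$ and $F_n$ are in Section~\ref{sec-proofs}. A reader interested only in the height needs just Sections~\ref{sec-basic} and~\ref{sec-H}.

\section{Main Results}\label{sec-main}

Throughout, $\log$ is the natural logarithm, and
\[
\gamma=p/q,\qquad \ell=\log_{1/p}n,\qquad T_j=p^j+q^j.
\]
Thus $T_j$ is the probability that $j$ given strings agree at a given position. The statement ``$Y_n=y_n+O(1)$ whp'' means that $\Pr[|Y_n-y_n|\le K]\to1$ for some constant $K=K(p)$.

\subsection{Basic facts about depths}\label{sec-basic}

For a finite binary word $w$, let $P(w)$ be the probability that $X_1$ begins with $w$. Call $w$ \emph{occupied} if one of $X_1,\dots,X_n$ begins with $w$. The \emph{side words} of a finite or infinite word $w=w_1w_2\cdots$ are the words $w_1\cdots w_{i-1}(1-w_i)$, one for each position $i$. If $w$ is finite, each of its side words has probability at least $qP(w)$.

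The path to $X_j$ in the trie branches once for each position at which some other string first differs from $X_j$. In other words,
\begin{equation}\label{depth}
\text{the depth of $X_j$ is the number of occupied side words of $X_j$.}
\end{equation}
So if $X_j$ begins with a word $w$ of length $k$, its depth is at least $k$ when all side words of $w$ are occupied. Its depth is at most $k$ when no other string begins with $w$.

\begin{example}
Take five strings that begin with $000$, $001$, $0110$, $0111$ and $1$. The first four side words of the third string are $1$, $00$, $010$ and $0111$. All but $010$ are occupied, and no longer side word is, so this string has depth $3$.
\end{example}

\subsection{Result on $H_n$}

The following rough calculation is only meant to explain the parameters used in the proof. Below a word with $nP(w)\approx1$, a path that branches $s$ more times occurs with probability about $p^{s^2/2}$. We therefore need about $p^{-s^2/2}$ such words to see one. For $p=q$ there are about $n$ of them at level $\ell$, which gives $s\approx\sqrt{2\ell}$.

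For $p>q$, level $\ell$ offers essentially only the all-ones word. Moving $j$ levels towards the root allows $r\approx j\log_\gamma(1/p)$ zeros. For $j$ of order $\log\log n$, these can be placed in about $(\ell/r)^r\approx p^{-j\sigma}$ ways, where $\sigma=\log_\gamma(\log n/\log\log n)$. So we need $j\approx s^2/(2\sigma)$. The net gain $s-j$ is largest at $s=\sigma$, where it equals $\sigma/2$.

\begin{theorem}[Height]\label{thm-H}
With high probability,
\[
H_n=\begin{cases}
\log_{1/p}n+\frac12\log_{p/q}\log n-\frac12\log_{p/q}\log\log n+O(1), & p>q,\\[3pt]
\log_2n+\sqrt{2\log_2n}+O(1), & p=q.
\end{cases}
\]
In particular, \eqref{old-sym} and \eqref{old-asym} hold.
\end{theorem}

\subsection{Result on $F_n$}

The smallest depth is governed by the level at which unoccupied words first appear, as in ordinary tries \cite{pittel86,phns}. The next statement is Theorem~2 of \cite{dms}, with bounded errors in place of $o(\log\log\log n)$ and $o(\log\log n)$.

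\begin{theorem}[Fillup level]\label{thm-F}
With high probability,
\[
F_n=\begin{cases}
\log_{1/q}n-\log_{1/q}\log\log n+O(1), & p>q,\\[3pt]
\log_2n-\log_2\log n+O(1), & p=q.
\end{cases}
\]
\end{theorem}

\subsection{Result on $D_n$}

As in \cite{dms}, we build all the tries from one sequence $X_1,X_2,\dots$ and choose the leaf that defines $D_n$ independently for each $n$. Theorem~3 of \cite{dms} then follows from the estimates of Section~\ref{sec-proofs}, which do not depend on it. The Borel--Cantelli argument for hitting the extreme leaves follows \cite{pittel85,dms}.

\begin{theorem}[Typical depth]\label{thm-D}
Let $p>q$ and $h=-p\log p-q\log q$. Then $D_n/\log n\to1/h$ in probability, whereas almost surely
\[
\liminf_{n\to\infty}\frac{D_n}{\log n}=\frac1{\log(1/q)},\qquad
\limsup_{n\to\infty}\frac{D_n}{\log n}=\frac1{\log(1/p)}.
\]
\end{theorem}

\begin{proof}
Fix $0<\epsilon<1$. By symmetry, $D_n$ has the law of the depth of $X_1$. Let $w^\pm$ be the prefixes of $X_1$ of lengths $k_\pm=\lfloor(1\pm\epsilon)h^{-1}\log n\rfloor$. By the law of large numbers, whp $nP(w^+)\le n^{-\epsilon/2}$ and $nP(w^-)\ge n^{\epsilon/2}$. Condition on such an $X_1$. Another string begins with $w^+$ with probability at most $n^{-\epsilon/2}$. Some side word of $w^-$ is unoccupied with probability at most $k_-\exp(-qn^{\epsilon/2}/2)$. Hence $k_-\le D_n\le k_+$ whp.

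For $k=\lceil(1+\epsilon)\ell\rceil$ and a large fixed $s$, Lemma~\ref{lem-up} gives $\Pr[H_n\ge k+s-1]\le2^kn^{-\epsilon s}=O(n^{-2})$. For $k=\lfloor(1-\epsilon)\log_{1/q}n\rfloor$, inequality \eqref{full} gives $\Pr[F_n+1<k]\le2^k\exp(-n^\epsilon)$. Both bounds are summable, so almost surely all limit points of $D_n/\log n$ lie between the two stated constants.

Let $G_n$ be the event that $H_n\ge(1-\epsilon)\ell$ and $F_n+1\le(1+\epsilon)\log_{1/q}n$. By Theorems~\ref{thm-H} and~\ref{thm-F}, $\Pr[G_n]\to1$. Thus $(\log m)^{-1}\sum_{n\le m}\mathbf 1_{G_n}/n\to1$ in $L^1$, and hence almost surely along a subsequence. In particular $\sum_n\mathbf 1_{G_n}/n=\infty$ almost surely. Given the strings, the events $\{D_n=H_n\}$ are independent and have probabilities at least $1/n$, and the same is true of the events $\{D_n=F_n+1\}$. By the second Borel--Cantelli lemma, each kind occurs for infinitely many $n$ for which $G_n$ holds. Now let $\epsilon\to0$ along a sequence.
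\end{proof}

\section{Proof of Theorems \ref{thm-H} and \ref{thm-F}}\label{sec-proofs}

\subsection{Proof of Theorem \ref{thm-H}}\label{sec-H}

When $p>q$, both bounds use the parameter
\begin{equation}\label{s}
s=\Big\lfloor\log_\gamma\frac{\log n}{\log\log n}\Big\rfloor,
\qquad\text{for which}\qquad s=\Theta(\log\ell),\quad\gamma^s=\Theta(\ell/s).
\end{equation}
In this case the claim is that $H_n=\ell+s/2+O(1)$ whp. Below, $C$ is a large positive integer, independent of $n$. The constants implied by $O$ and $\Theta$ depend on $p$ but not on $C$, and the estimates hold for $n\ge n_0(p,C)$.

\subsubsection{Upper bound on $H_n$}

\begin{lemma}\label{lem-up}
For all integers $k\ge1$ and $s\ge2$,
\[
\Pr[H_n\ge k+s-1]\le n^s\,T_s^k\prod_{j=1}^{s-1}T_j.
\]
\end{lemma}

\begin{proof}
Suppose that a string $Y_0$ has depth at least $k+s-1$. Let $a_1<a_2<\cdots$ be the positions at which other strings first differ from $Y_0$, so that $a_i\ge i$. For $1\le i\le s-1$, choose a string $Y_i$ that first differs from $Y_0$ at position $a_{k+s-i}$. Then $Y_0,\dots,Y_{s-1}$ are distinct, and $Y_i$ agrees with $Y_0$ in the first $k+s-i-1$ positions. Consequently:
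\begin{itemize}
\item all $s$ strings agree at each of the positions $1,\dots,k$;
\item for $1\le j\le s-1$, the $j$ strings $Y_0,\dots,Y_{j-1}$ agree at position $k+s-j$.
\end{itemize}
These conditions concern different positions. A fixed ordered $s$-tuple of distinct strings therefore satisfies them with probability $T_s^k\prod_{j<s}T_j$. There are at most $n^s$ tuples.
\end{proof}

\emph{The case $p>q$.} Take $s$ from \eqref{s} and $k=\lceil\ell-s/2\rceil+C$. We have $T_j\le2p^j$ and
\[
T_s^k=p^{sk}(1+\gamma^{-s})^k\le p^{sk}\exp(k\gamma^{-s})=p^{sk}e^{O(s)}.
\]
Since $n=p^{-\ell}$, Lemma~\ref{lem-up} gives
\[
\Pr[H_n\ge k+s-1]\le p^{s(k-\ell)+s(s-1)/2}\,e^{O(s)}\le p^{Cs}e^{O(s)}.
\]
This tends to $0$ if $C$ is large enough. Hence $H_n\le\ell+s/2+C$ whp.

\medskip
\emph{The case $p=q$.} Take $k=\lceil\ell\rceil$ and $s=\lceil\sqrt{2\ell}\,\rceil+2$. Now $T_j=2^{1-j}$, so the bound in Lemma~\ref{lem-up} is at most $2^{\ell-(s-1)(s-2)/2}\le2^{-(s-2)/2}\to0$. Hence $H_n\le\lceil\ell\rceil+\lceil\sqrt{2\ell}\,\rceil$ whp.

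\subsubsection{Lower bound on $H_n$}

We start from words that are probable enough for all their side words to be occupied, and we try to continue each of them by a run of ones that branches at every step.

\begin{lemma}\label{lem-low}
Let $k,s\ge1$ be integers, and let $W$ be a set of $M$ words of length $k$, each with $nP(w)\ge p^{-s}$. Put $\theta=(q/4)^{2s+1}p^{s(s+1)/2}$. Then
\begin{equation}\label{low}
\Pr[H_n<k+2s]\le\frac2n+kM\exp(-qp^{-s}/2)+\exp(-M\theta).
\end{equation}
\end{lemma}

\begin{proof}
Let $N$ be a Poisson variable of mean $n/2$, independent of the strings. By Chebyshev's inequality, $\Pr[N>n]\le2/n$. Say that a word $u$ is \emph{hit} if one of $X_1,\dots,X_N$ begins with $u$. This has probability $1-e^{-nP(u)/2}$. By Poisson splitting, these events are independent over any family of words none of which is a prefix of another.

The words of $W$ have at most $kM$ side words in all, each with $nP(u)\ge qp^{-s}$. So the second term in \eqref{low} bounds the probability that one of them is not hit.

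Call $w\in W$ \emph{good} if all the words $w1^i0$ with $0\le i\le2s$ are hit. We have
\[
\tfrac n2P(w1^i0)\ge\tfrac q2\,p^{i-s}\ge\tfrac q2\,p^{\max(i-s,0)},
\]
and $1-e^{-x}\ge x/2$ for $0\le x\le1$. Thus $w1^i0$ is hit with probability at least $\frac q4p^{\max(i-s,0)}$. As $w$ and $i$ vary, no word $w1^i0$ is a prefix of another. The words of $W$ are therefore good independently, each with probability at least $\theta$. So the third term in \eqref{low} bounds the probability that none is good.

Outside these three exceptional events, every word that is hit is occupied, and there is a good word $w$. Then $w1^{2s}$ is occupied, and so are all of its $k+2s$ side words. By \eqref{depth}, $H_n\ge k+2s$.
\end{proof}

\emph{The case $p>q$.} Take $s$ from \eqref{s}, put
\[
k=\lfloor\ell-3s/2\rfloor-C,\qquad r=\big\lfloor(s/2+C)\log_\gamma(1/p)\big\rfloor,
\]
and let $W$ consist of all words of length $k$ with exactly $r$ zeros. By the choice of $r$,
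\[
\gamma^{-1}p^{-s/2-C}\le\gamma^r\le p^{-s/2-C}.
\]
The right inequality gives $nP(w)=p^{k-\ell}\gamma^{-r}\ge p^{-s}$, so Lemma~\ref{lem-low} applies. Since $r=\Theta(s)$, we have $k/r=\Theta(\gamma^s)$ by \eqref{s}. The left inequality then gives
\[
M=\binom kr\ge\Big(\frac kr\Big)^r\ge\gamma^{rs}e^{-O(s)}\ge p^{-s^2/2-Cs}e^{-O(s)}.
\]
Hence $M\theta\ge p^{-Cs}e^{-O(s)}$, which tends to infinity if $C$ is large enough. The second term in \eqref{low} also tends to $0$, because $kM\le k^{r+1}=e^{O(s^2)}$ while $p^{-s}$ grows exponentially in $s$. Therefore $H_n\ge k+2s\ge\ell+s/2-C-1$ whp.

\medskip
\emph{The case $p=q$.} Take $s=\lfloor\sqrt{2\ell}\rfloor-8$, $k=\lfloor\ell\rfloor-s$ and $W=\{0,1\}^k$. Then $nP(w)\ge2^s$. Since $2\ell\ge(s+8)^2$,
\[
\log_2(M\theta)=k-3(2s+1)-\frac{s(s+1)}2\ge\ell-\frac{s^2+15s+8}2\ge\frac s2\to\infty.
\]
The second term in \eqref{low} is at most $\ell\,2^\ell\exp(-2^s/4)\to0$. Therefore $H_n\ge\lfloor\ell\rfloor+\lfloor\sqrt{2\ell}\rfloor-8$ whp. This completes the proof of Theorem~\ref{thm-H}. \qed

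\subsection{Proof of Theorem \ref{thm-F}}

\subsubsection{Lower bound on $F_n$}

If all words of length $k$ are occupied, then every leaf has depth at least $k$ by \eqref{depth}. Put $\lambda=nq^k$. A word of length $k$ with $r$ ones has $nP(w)=\lambda\gamma^r\ge\lambda+r\lambda(\gamma-1)$, and it is unoccupied with probability at most $e^{-nP(w)}$. Summing over all words, we get
\begin{equation}\label{full}
\Pr[F_n+1<k]\le e^{-\lambda}\big(1+e^{-\lambda(\gamma-1)}\big)^k.
\end{equation}
For $p>q$, take the largest $k$ with $\lambda\ge(\log\log n)/(\gamma-1)$. Then $k=O(\log n)$, and the bound is at most $e^{-\lambda}(1+1/\log n)^k\to0$. For $p=q$, take the largest $k$ with $\lambda\ge\log n$. The bound is then at most $2^k/n=1/\lambda\to0$. In both cases $k$ is within $O(1)$ of the value in Theorem~\ref{thm-F}.

\subsubsection{Upper bound on $F_n$}

Fix $M\ge2$ words of length $k$, all of the same probability $x$. Let $Z$ count those that are a prefix of exactly one of the $n$ strings. If $Z>0$, some leaf has depth at most $k$. We have $\E Z=Mnx(1-x)^{n-1}$ and
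\[
\E[Z(Z-1)]=M(M-1)\,n(n-1)\,x^2(1-2x)^{n-2}\le\frac{(\E Z)^2}{(1-x)^2}.
\]
By Chebyshev's inequality, $\Pr[Z=0]\le1/\E Z+(1-x)^{-2}-1$. So $F_n<k$ whp provided that $x\to0$ and $\E Z\to\infty$.

For $p>q$, use the $M=k$ words with a single one, so that $x=pq^{k-1}$, and take the smallest $k$ with $nx\le\frac12\log\log n$. For large $n$ we have $nx\ge1$, and
\[
\E Z\sim k\,nx\,e^{-nx}\ge k/\sqrt{\log n}\to\infty.
\]
For $p=q$, use all $2^k$ words and take the smallest $k$ with $nx\le\frac12\log n$. Then $\E Z\sim ne^{-nx}\ge\sqrt n$. Again $k$ is within $O(1)$ of the stated value in both cases, and Theorem~\ref{thm-F} follows. \qed

\end{document}
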